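\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Sub}{\operatorname{\mathbf{Sub}}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{con}{Subnormalizer Conjecture}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Picky and Subnormalizer Conjectures]{A short proof of the Picky and Subnormalizer Conjectures for symmetric groups}
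\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mart\'inez Madrid proved strong forms of the Picky Conjecture for symmetric groups and, at the prime $2$, of the Subnormalizer Conjecture. We obtain both theorems from one short induction, which needs no classification of picky elements and no computer calculation. The argument is the same for every prime, so it also proves the Subnormalizer Conjecture for symmetric groups at odd primes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and $p$ is a prime. An element $x$ of a group $G$ is \textbf{picky} if exactly one Sylow $p$-subgroup of $G$ contains it. The \textbf{subnormalizer} of an element $x\in G$ is
\[
\Sub_G(x)=\langle g\in G\mid \langle x\rangle \text{ is subnormal in }\langle x,g\rangle\rangle .
\]
For $X\subseteq G$, let $\Irr^X(G)$ be the set of irreducible characters of $G$ that are not identically zero on $X$, and put $\Irr^x(G)=\Irr^{\{x\}}(G)$. Moret\'o and Rizo have proposed the following (see \cite{Malle,Mo1}).

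\begin{con}
For every $p$-element $x$ of a group $G$, there is a bijection $\Gamma:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ with $\Gamma(\chi)(1)_p=\chi(1)_p$ and $\Q(\Gamma(\chi)(x))=\Q(\chi(x))$ for all $\chi$.
\end{con}

If $x\in P\in\Syl_p(G)$ is picky, then $\Sub_G(x)=\N_G(P)$. This case is the \textbf{Picky Conjecture}, which refines the McKay Conjecture for groups that have picky elements. There are results on these conjectures for $p$-solvable groups \cite{MNR,Souza} and for groups of Lie type \cite{Malle}; see \cite{Mo1,Mo2} for an overview. For symmetric groups, Mart\'inez Madrid \cite{MM} proved the next two theorems.

\begin{thml}\label{thmA}
Let $n\geq1$, let $P\in\Syl_p(\Sy_n)$, and let $\mathcal P$ be the set of elements of $P$ that are picky in $\Sy_n$. There is a bijection
$\Gamma:\Irr^{\mathcal P}(\Sy_n)\to\Irr^{\mathcal P}(\N_{\Sy_n}(P))$
such that, for all $\chi\in\Irr^{\mathcal P}(\Sy_n)$ and $x\in\mathcal P$,
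\begin{itemize}
\item[(I)] $\Gamma(\chi)(1)_p=\chi(1)_p$;
\item[(II)] $\Gamma(\chi)(x)=\pm\chi(x)$;
\item[(III)] $\Gamma(\Irr^x(\Sy_n))=\Irr^x(\N_{\Sy_n}(P))$.
\end{itemize}
\end{thml}

\begin{thml}\label{thmB}
For every $2$-element $x\in\Sy_n$, there is a bijection $\Gamma:\Irr^x(\Sy_n)\to\Irr^x(\Sub_{\Sy_n}(x))$ with $\Gamma(\chi)(1)_2=\chi(1)_2$ and $\Gamma(\chi)(x)=\pm\chi(x)$ for all $\chi$.
\end{thml}

The proofs in \cite{MM} sort the picky elements into three types, determine the subnormalizer of every $2$-element, and treat the resulting cases in turn, with small cases checked in GAP. We avoid these steps by proving a single statement that is better suited to induction. For a nonempty set $X$ of $p$-elements of $G$, put
\[
\Sub_G[X]=\langle \Sub_G(x)\mid x\in X\rangle .
\]

\begin{thml}\label{thmC}
Let $p$ be any prime, let $X$ be a nonempty subset of a Sylow $p$-subgroup of $\Sy_n$, and let $H=\Sub_{\Sy_n}[X]$. There is a bijection $\Gamma:\Irr^X(\Sy_n)\to\Irr^X(H)$ such that, for all $\chi\in\Irr^X(\Sy_n)$,
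\begin{itemize}
\item[(I)] $\Gamma(\chi)(1)_p=\chi(1)_p$;
\item[(II)] there is a sign $\varepsilon_\chi$ with $\Gamma(\chi)(x)=\varepsilon_\chi\chi(x)$ for all $x\in X$.
\end{itemize}
\end{thml}

Theorems \ref{thmA} and \ref{thmB} come from the cases $X=\mathcal P$ and $X=\{x\}$. The second case also gives the Subnormalizer Conjecture for $\Sy_n$ at odd primes. This was left open in \cite{MM}, and we know of no other proof.

The proof never decides for which $X$ the subgroup $H$ is proper. It only shows that a proper $H$ is a direct product, a wreath product, or the Sylow normalizer of $\Sy_{p^k}$, and then uses one character computation for each of these shapes. We quote only classical results: the hook length formula, the Murnaghan--Nakayama rule, cores and quotients, the characters of wreath products, the Sylow subgroups of $\Sy_n$ and their normalizers, and Jordan's theorem on $3$-cycles.

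Several ideas come from earlier work. For $p=2$, the descent to direct products and to groups $K\wr\Sy_2$ is in \cite{MM}. So is the device of keeping a common sign at $x$ and at a long cycle, which condition (II) extends. The correspondence in Lemma \ref{wreath}, including the conjugation of some components of the quotient, adapts those of Rouquier \cite{Ro} and Evseev \cite[Section 3]{Ev} between $\Sy_{bq}$ and $\Sy_q\wr\Sy_b$. Evseev's main theorem also implies the part of Theorem \ref{thmA} that concerns characters of $p'$-degree (compare \cite[Section 5]{Mo1}). We do not assume any result of \cite{Ev,MM,Ro}.

Section \ref{prelim} collects background and deals with $p^k$-cycles. Section \ref{groups} finds the possible shapes of $H$, and Section \ref{chars} proves the theorems.

\section{Preliminaries}\label{prelim}

For $X\subseteq H\leq G$, we write $G\sim_X H$ if some bijection $\Irr^X(G)\to\Irr^X(H)$ satisfies (I) and (II) of Theorem \ref{thmC}. It is enough to find such a bijection between sets of irreducible characters that contain $\Irr^X(G)$ and $\Irr^X(H)$, since by (II) it restricts to the required one. In particular, the relation persists when $X$ is replaced by a subset. It is also transitive, and if $G_i\sim_{X_i}H_i$ for $i=1,2$, then $G_1\times G_2\sim_{X_1\times X_2}H_1\times H_2$.

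We count $1$ as a power of $p$, and we allow cycles of length $1$.

\subsection{Characters of symmetric groups}

Let $\chi^\lambda$ be the irreducible character of $\Sy_n$ labelled by the partition $\lambda$. Then $n!/\chi^\lambda(1)$ is the product $h(\lambda)$ of the hook lengths of $\lambda$.

Let $q$ be a power of $p$. We use the following facts from \cite[Section 2.7]{JK}. Sending $\lambda$ to its $q$-core $\kappa$ and its $q$-quotient $\bla=(\lambda^0,\dots,\lambda^{q-1})$ is a bijection from partitions to pairs consisting of a $q$-core and a $q$-tuple of partitions. We have $|\lambda|=|\kappa|+qw$, where $w=\sum_i|\lambda^i|$. The hooks of length $q\ell$ of $\lambda$ correspond bijectively to the hooks of length $\ell$ of the $\lambda^i$, compatibly with removal.

We also need the usual $q$-sign (see \cite{JK,MO}). Display all partitions on an abacus with $q$ runners and a fixed large number of beads. Let $\iota(\lambda)$ count the pairs of beads in which the bead in the smaller position is on the runner with the larger index, and put $\delta(\lambda)=(-1)^{\iota(\lambda)-\iota(\kappa)}$. Suppose that $\mu$ arises from $\lambda$ by removing a rim $q\ell$-hook of leg length $L$, and that the corresponding $\ell$-hook has leg length $L'$. The bead that moves passes $L$ beads, of which $L'$ are on its own runner. Hence $(-1)^L=\delta(\lambda)\delta(\mu)(-1)^{L'}$.

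Now let $(u,z)\in\Sy_m\times\Sy_r\leq \Sy_{m+r}$, where $u$ has cycle type $(q\rho_1,q\rho_2,\dots)$. Applying the Murnaghan--Nakayama rule \cite[2.4.7]{JK} to the cycles of $u$ gives
\begin{equation}\label{MN}
\chi^\lambda(u,z)=\delta(\lambda)\sum_\mu M_\rho(\bla,\bmu)\,\delta(\mu)\chi^\mu(z).
\end{equation}
Here $\mu$ runs over the partitions of $r$ with core $\kappa$. The integer $M_\rho(\bla,\bmu)$ counts the ways to pass from $\bla$ to the quotient $\bmu$ of $\mu$ by removing rim hooks of lengths $\rho_1,\rho_2,\dots$ in turn, each way weighted by $-1$ to the sum of the leg lengths.

For degrees we use a form of Macdonald's count \cite{Mac}:
\begin{equation}\label{deg}
h(\lambda)_p=\Bigl(h(\kappa)\,(q!)^w\prod_i h(\lambda^i)\Bigr)_p .
\end{equation}
To see this, let $w_e(\lambda)$ be the number of hook lengths of $\lambda$ divisible by $e$. The exponent of $p$ in $h(\lambda)$ is $\sum_{j\geq1}w_{p^j}(\lambda)$. If $e$ divides $q$, then $\lambda$ and $\kappa$ have the same $e$-core, so $w_e(\lambda)=w_e(\kappa)+wq/e$. For every $e$, we have $w_{qe}(\lambda)=\sum_iw_e(\lambda^i)$ and $w_{qe}(\kappa)=0$. Summing gives \eqref{deg}.

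A partition of $q$ is either a $q$-core or one of the $q$ hooks. Let $\eta_i\in\Irr(\Sy_q)$ belong to the hook whose quotient is a single box in component $i$. By \eqref{deg}, $\eta_i$ has $p'$-degree. By \eqref{MN}, its value on a $q$-cycle is the sign $\delta$ of that hook, and all other irreducible characters of $\Sy_q$ vanish on $q$-cycles.

\subsection{Sylow subgroups and wreath products}

Let $n=\sum_i a_ip^i$ with $0\leq a_i<p$. A Sylow $p$-subgroup $P$ of $\Sy_n$ has $a_i$ orbits of length $p^i$, and is the direct product of Sylow $p$-subgroups of the symmetric groups on its orbits. If $n=p^k>1$, then $P=Q\wr\mathsf C_p$ with $Q\in\Syl_p(\Sy_{n/p})$, and $|\N_{\Sy_n}(P):P|=(p-1)^k$ (see \cite{Ol}).

The irreducible characters $\psi^{\bnu}$ of $K\wr\Sy_b$ are labelled by the families of partitions $\bnu=(\nu_\theta)_{\theta\in\Irr(K)}$ of total size $b$. The character $\psi^{\bnu}$ is induced from the character $\prod_\theta\widetilde\theta\,\chi^{\nu_\theta}$ of $\prod_\theta K\wr\Sy_{|\nu_\theta|}$, where the value of $\widetilde\theta$ at an element is the product of the values of $\theta$ at its cycle products \cite[4.3.9 and 4.3.34]{JK}. The formula for induced characters gives three facts.
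\begin{itemize}
\item[(W1)] $|K\wr\Sy_b|/\psi^{\bnu}(1)=\prod_\theta(|K|/\theta(1))^{|\nu_\theta|}h(\nu_\theta)$.
\item[(W2)] On the base group, $\psi^{\bnu}(x_1,\dots,x_b)=\sum\phi_1(x_1)\cdots\phi_b(x_b)$. The sum is over all ways to empty $\bnu$ by removing one corner box at a time, and $\phi_j\in\Irr(K)$ labels the component of the $j$th box removed. (A sequence $(\phi_j)$ containing each $\theta$ exactly $|\nu_\theta|$ times occurs $\prod_\theta\chi^{\nu_\theta}(1)$ times.)
\item[(W3)] Suppose that $x$ maps to a $b$-cycle $\sigma\in\Sy_b$, and let $c$ be an entry of $x^b\in K^b$. Then $\psi^{\bnu}(x)=\theta(c)\chi^{\nu_\theta}(\sigma)$ if $|\nu_\theta|=b$ for some $\theta$, and $\psi^{\bnu}(x)=0$ otherwise.
\end{itemize}

\subsection{Subnormalizers and picky elements}

The group $\Sub_G(x)$ is generated by the subgroups of $G$ in which $\langle x\rangle$ is subnormal. So $\Sub_M(x)\leq\Sub_G(x)$ whenever $x\in M\leq G$, with equality if $\Sub_G(x)\leq M$. The next lemma is known; compare \cite[Section 2]{Malle} and \cite[Section 3.2]{GMP}.

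\begin{lem}\label{sub}
Let $x$ be a $p$-element of $G$.
\begin{itemize}
\item[(a)] If $R$ is a $p$-subgroup containing $x$, then $\N_G(R)\leq\Sub_G(x)$.
\item[(b)] If $\Sub_G(x)$ acts on a set in which $x$ has exactly one fixed point, then $\Sub_G(x)$ fixes that point.
\item[(c)] If $\Sub_G(x)\leq K\leq G$, then $K$ is the only point of $G/K$ fixed by $x$.
\item[(d)] If $x\in P\in\Syl_p(G)$ is picky, then $\Sub_G(x)=\N_G(P)$.
\item[(e)] If $G=G_1\times G_2$ and $x=(x_1,x_2)$, then $\Sub_G(x)=\Sub_{G_1}(x_1)\times\Sub_{G_2}(x_2)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Every subgroup of $R$ is subnormal in $\N_G(R)$.

(b) If a subgroup containing $x$ fixes the point, then it fixes no other, so its normalizer fixes the point too. Apply this along subnormal series starting at $\langle x\rangle$.

(c) By (a), $K$ has $p'$-index. Suppose that $x\in K^g$, and choose $R\in\Syl_p(K^g)$ containing $x$. Then $\N_G(R)\leq K$ by (a). So $R$ and $R^{g^{-1}}$ are Sylow subgroups of $K$, and Sylow's theorem gives $g\in K\N_G(R)=K$.

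(d) Use (a), and apply (b) to the action on $\Syl_p(G)$.

(e) Projections preserve subnormality, which gives one inclusion. Conversely, if $\langle x_i\rangle$ is subnormal in $L_i\leq G_i$, then $\langle x\rangle$ is normal in $\langle x_1\rangle\times\langle x_2\rangle$, which is subnormal in $L_1\times L_2$.
\end{proof}

We can now treat full cycles. The quotient of the Sylow normalizer used here goes back at least to \cite{Ol}, and orthogonality is used as in \cite{MM}.

\begin{lem}\label{cycle}
Let $n=p^k$ and let $X$ be a nonempty set of $n$-cycles in $P\in\Syl_p(\Sy_n)$. Then the elements of $X$ are picky, and $\Sy_n\sim_X\N_{\Sy_n}(P)$.
\end{lem}

\begin{proof}
Let $\Sy_n$ act on $\F_p^k$, and let $N$ be the group of all permutations
\[
(t_1,\dots,t_k)\mapsto\bigl(a_it_i+f_i(t_1,\dots,t_{i-1})\bigr)_{1\leq i\leq k},
\]
where $a_i\in\F_p^\times$ and the $f_i:\F_p^{i-1}\to\F_p$ are arbitrary functions. Those with all $a_i=1$ form a normal subgroup of order $(n!)_p$, which we may take to be $P$. Its index is $(p-1)^k$, so $N=\N_{\Sy_n}(P)$.

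Let $v_i$ be the sum of all values of $f_i$. Sending the permutation above to the $k$ maps $t\mapsto a_it+v_i$ is a homomorphism from $N$ onto $\AGL_1(p)^k$. If $x\in P$ is an $n$-cycle, then it is transitive on each quotient $\F_p^i$. There, $x^{p^{i-1}}$ fixes $t_1,\dots,t_{i-1}$ and adds $v_i$ to $t_i$, so every $v_i$ is nonzero. Thus $P$ contains at most $|P|(p-1)^k/p^k=|N|/n$ cycles of length $n$. The $n!/|N|$ Sylow $p$-subgroups cover all $n!/n$ such cycles, so each cycle lies in only one of them.

The group $\AGL_1(p)$ has $p$ irreducible characters. On the nontrivial translations, $p-1$ linear characters take the value $1$, and one character of degree $p-1$ takes the value $-1$. We obtain $n$ irreducible characters of $N$ of $p'$-degree, each constant on $X$ with value $\pm1$. As $|\mathbf C_N(x)|=n$ for $x\in X$, column orthogonality shows that they form all of $\Irr^X(N)$. Any bijection with the $n$ hook characters of $\Sy_n$ now satisfies (I) and (II).
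\end{proof}

\section{Subnormalizers in symmetric groups}\label{groups}

In this section $\Sy_n$ acts on $\Omega=\{1,\dots,n\}$, and
\[
\varnothing\neq X\subseteq P\in\Syl_p(\Sy_n),\qquad H=\Sub_{\Sy_n}[X].
\]
By Lemma \ref{sub}(a), $H$ contains $\N_{\Sy_n}(P)$. It also contains the following elements.

\begin{lem}\label{elements}
Let $x\in X$.
\begin{itemize}
\item[(a)] If $A$ is an $x$-invariant set of $p$-power size, then $H$ contains a cycle with support $A$.
\item[(b)] If $A$ and $B$ are disjoint $x$-invariant sets of equal size, then some element of $H$ exchanges $A$ and $B$ and fixes all other points.
\item[(c)] If $A_1,\dots,A_p$ are distinct orbits of $x$ of equal length and $\alpha_i\in A_i$, then the $p$-cycle $t=(\alpha_1,\dots,\alpha_p)$ lies in $H$.
\end{itemize}
\end{lem}

\begin{proof}
We use Lemma \ref{sub}(a) each time. In (a), $x$ lies in a Sylow $p$-subgroup of $\Sym(A)\times\Sym(\Omega\setminus A)$, and this subgroup contains such a cycle. In (b), $x$ lies in a Sylow $p$-subgroup $R_A\times R_B\times R$ of $\Sym(A)\times\Sym(B)\times\Sym(\Omega\setminus(A\cup B))$. Some bijection $A\to B$ carries $R_A$ to $R_B$, and together with its inverse it normalizes this subgroup. In (c), the distinct $\langle x\rangle$-conjugates of $t$ have disjoint supports, so $\langle x,t\rangle$ is a $p$-group.
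\end{proof}

We need two remarks on orbits. The first follows by listing the orbits in order of decreasing length, since the partial sums then cannot jump over a multiple of $e$.
\begin{itemize}
\item[(O1)] Let $x\in X$ and let $e$ be a power of $p$. If a union of $x$-orbits of length at most $e$ has size divisible by $e$, then it splits into $x$-invariant sets of size $e$.
\end{itemize}
For a power $q$ of $p$, let $\Omega_q$ be the union of the $P$-orbits of length less than $q$. For $x\in X$, let $\Omega_q(x)$ be the union of the $x$-orbits of length less than $q$. Then $\Omega_q\subseteq\Omega_q(x)$, both sizes are congruent to $n$ modulo $q$, and $|\Omega_q|<q$. If the two sets are equal, then $\Omega_q$ is the only $x$-invariant set of its size. So Lemma \ref{sub}(b) gives the second remark.
\begin{itemize}
\item[(O2)] If $\Omega_q(x)=\Omega_q$ for all $x\in X$, then $H$ stabilizes $\Omega_q$.
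\end{itemize}

\begin{pro}\label{intransitive}
Suppose that $H$ is intransitive. Then there is a power $q$ of $p$ and a decomposition $n=m+r$, with $m>0$ and $0<r<q$, such that $H\leq\Sy_m\times\Sy_r$ and the first component of every $x\in X$ has all its cycle lengths divisible by $q$.
\end{pro}

\begin{proof}
By Lemma \ref{elements}(b), the longest $P$-orbits lie in a single $H$-orbit. Let $\Lambda$ be another $H$-orbit, let $A$ be a longest $P$-orbit in $\Lambda$, and put $q=p|A|$. Then $\Lambda\subseteq\Omega_q\neq\Omega$.

Suppose that $\Omega_q(x)\setminus\Omega_q$ is nonempty for some $x\in X$. By (O1), it contains an $x$-invariant set $B$ of size $|A|$. Lemma \ref{elements}(b) then gives $B\subseteq\Lambda\subseteq\Omega_q$, which is absurd. Hence $\Omega_q(x)=\Omega_q$ for all $x\in X$, and the result follows from (O2) with $r=|\Omega_q|$.
\end{proof}

\begin{lem}\label{blocks}
Suppose that $H$ is transitive and $H\neq\Sy_n$. Then $H$ has a system of blocks whose size $d<n$ is a power of $p$, such that for every $x\in X$:
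\begin{itemize}
\item[(i)] $\Omega_d(x)$ is empty or is a block;
\item[(ii)] $x$ has fewer than $p$ orbits of each length $\ell\geq d$.
\end{itemize}
\end{lem}

\begin{proof}
If $H$ is primitive, take $d=1$, so that (i) is trivial. Suppose that $x$ has $p$ orbits of length $\ell$. If $\ell=1$, then $H$ contains a transposition by Lemma \ref{elements}(b). If $\ell>1$, then parts (a) and (c) of that lemma give two nontrivial cycles in $H$ whose supports share exactly one point, and their commutator is a $3$-cycle. By Jordan's theorem \cite[Theorem 3.3A]{DM}, a primitive group containing a transposition or a $3$-cycle contains the alternating group. So $H$ is normal in $\Sy_n$, and the Frattini argument gives $\Sy_n=H\N_{\Sy_n}(P)=H$, a contradiction.

If $H$ is imprimitive, take any system of blocks of size $d$ with $1<d<n$. An element of $H$ that fixes a point stabilizes the block of that point. Therefore
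\begin{equation}\label{support}
\text{the support of a cycle in $H$ lies in a block or is a union of blocks.}
\end{equation}
By Lemma \ref{elements}(a), this applies to every $x$-invariant set of $p$-power size, and in particular to the orbits of $P$.

Suppose that every $P$-orbit is a proper subset of a block. Then $P$ is a Sylow subgroup of $(\Sy_d)^{n/d}$, so two different blocks contain $P$-orbits of equal length. Exchanging these orbits by Lemma \ref{elements}(b) breaks up the two blocks. Hence some $P$-orbit is a union of blocks, and $d$ is a power of $p$.

The size of $\Omega_d(x)$ is divisible by $d$. By (O1), this set splits into $x$-invariant sets of size $d/p$, and by \eqref{support} the union of any $p$ of them is a block. Distinct blocks are disjoint, so the number of these sets is $0$ or $p$. This proves (i). An $x$-orbit of length $\ell\geq d$ is a union of blocks. If there were $p$ such orbits, the cycle $t$ of Lemma \ref{elements}(c) would move $\alpha_1$ out of its block and fix the rest of that block. This proves (ii).
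\end{proof}

Given $b\geq 2$ and $Y\subseteq\Sy_q$, let $Y^{[b]}\subseteq\Sy_q\wr\Sy_b$ consist of
\begin{itemize}
\item the tuples in $Y^b$ in which at most one entry is not a $q$-cycle, and
\item the $bq$-cycles $x$ with $x^b\in Y^b$.
\end{itemize}

\begin{pro}\label{transitive}
Suppose that $H$ is transitive, that $H\neq\Sy_n$, and that some element of $X$ is not an $n$-cycle. Then $n=bq$, where $b\geq2$ and $q$ is a power of $p$. Moreover, there is a subset $Y$ of a Sylow $p$-subgroup of $\Sy_q$, containing a $q$-cycle, such that
\[
X\subseteq Y^{[b]}\qquad\text{and}\qquad H=\Sub_{\Sy_q}[Y]\wr\Sy_b .
\]
\end{pro}

\begin{proof}
Take blocks of size $d$ as in Lemma \ref{blocks}, and let $q\geq d$ be the largest power of $p$ less than $n$. For $x\in X$, (i) and (ii) give
\[
|\Omega_q(x)|\leq d+(p-1)(d+pd+\dots+q/p)=q .
\]
If $q$ did not divide $n$, this would force $\Omega_q(x)=\Omega_q\neq\varnothing$ for all $x\in X$, and (O2) would contradict transitivity. So $n=bq$ with $2\leq b\leq p$, and each $x\in X$ is an $n$-cycle or has at least $b-1$ orbits of length $q$.

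We may write $P=Q^b$ if $b<p$ and $P=Q\wr\mathsf C_p$ if $b=p$, where $Q\in\Syl_p(\Sy_q)$. Let $\Pi$ be the partition of $\Omega$ into the orbits of $Q^b$. Its stabilizer is $\Sy_q\wr\Sy_b$.

\smallskip
\noindent\emph{Step 1: $H$ stabilizes $\Pi$.} The group $H$ permutes the partitions of $\Omega$ into $b$ sets of size $q$ that are unions of blocks. By \eqref{support}, which is trivial when $d=1$, one of these is $\Pi$. Let $\Pi'$ be any of them that is fixed by $x\in X$. By Lemma \ref{sub}(b), it suffices to show that $x$ determines $\Pi'$.

If $x$ is an $n$-cycle, then $\Pi'$ consists of the orbits of $x^b$. Otherwise we claim that $x$ fixes every part of $\Pi'$. This is clear if $b<p$. If $b=p$, then by (ii) the $x$-orbits of lengths $d,pd,\dots,q$ cover fewer than $pq$ points. So $\Omega_d(x)$ is a block, by (i). The $p$-element $x$ fixes the part containing this block, and hence all $p$ parts. This proves the claim. It follows that $\Pi'$ consists of any $b-1$ orbits of $x$ of length $q$ and the complement of their union.

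\smallskip
\noindent\emph{Step 2: the group $H$.} By the claim, the elements of $X$ other than $n$-cycles lie in $Q^b$. Let $Y\subseteq Q$ consist of their entries together with all $q$-cycles in $Q$, and put $K=\Sub_{\Sy_q}[Y]$. Then $X\subseteq Y^{[b]}$.

Since $X$ meets $Q^b$, Lemma \ref{sub}(a) shows that $H$ contains $\N_{\Sy_q}(Q)\wr\Sy_b$. The group $\N_{\Sy_q}(Q)$ is the subnormalizer of every $q$-cycle in $Q$, by Lemmas \ref{cycle} and \ref{sub}(d). By Lemma \ref{sub}(e), $H$ also contains $\prod_i\Sub_{\Sy_q}(x_i)$ whenever $(x_1,\dots,x_b)\in X$. Hence $K\wr\Sy_b\leq H$.

For the converse, let $\Sy_q\wr\Sy_b$ act on $(\Sy_q/K)^b$. The stabilizer of $(K,\dots,K)$ is $K\wr\Sy_b$, which contains $X$. For $x\in X$, either $x$ or $x^b$ lies in $Y^b$, so $x$ has no other fixed point by Lemma \ref{sub}(c). Now Step 1 and Lemma \ref{sub}(b) give $H\leq K\wr\Sy_b$.
\end{proof}

\section{The Subnormalizer and Picky Conjectures}\label{chars}

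It remains to compare characters in the situations of Propositions \ref{intransitive} and \ref{transitive}. In both lemmas $q$ is a power of $p$, and $\kappa$ and $\bla$ denote the $q$-core and the $q$-quotient of $\lambda$.

\begin{lem}\label{product}
Let $q$ divide $m$, let $r<q$, and let $X$ be a set of elements $(u,z)\in\Sy_m\times\Sy_r$ in which all cycle lengths of $u$ are divisible by $q$. Then $\Sy_{m+r}\sim_X\Sy_m\times\Sy_r$.
\end{lem}

\begin{proof}
Every partition of $r$ is a $q$-core. So \eqref{MN} shows that $\chi^\lambda$ vanishes on $X$ unless $|\kappa|=r$. It also shows that a character $\chi^\gamma\times\chi^\mu$ of $\Sy_m\times\Sy_r$ vanishes on $X$ unless $\gamma$ has empty core. The remaining characters correspond bijectively under $\chi^\lambda\mapsto\chi^\gamma\times\chi^\kappa$, where $\gamma$ has empty core and quotient $\bla$. By \eqref{MN},
\[
\chi^\lambda(u,z)=\delta(\lambda)M_\rho(\bla,\varnothing)\chi^\kappa(z)=\delta(\lambda)\delta(\gamma)\,\chi^\gamma(u)\chi^\kappa(z),
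\]
which gives (II). Condition (I) holds because $((m+r)!)_p=(m!\,r!)_p$ and, by \eqref{deg}, $h(\lambda)_p=h(\gamma)_p\,h(\kappa)_p$.
\end{proof}

\begin{lem}\label{wreath}
Let $K\leq\Sy_q$ have $p'$-index, let $Y\subseteq K$ contain a $q$-cycle, and suppose that $\Sy_q\sim_YK$. If $b\geq2$ and $X\subseteq Y^{[b]}\cap(K\wr\Sy_b)$, then $\Sy_{bq}\sim_XK\wr\Sy_b$.
\end{lem}

\begin{proof}
Let $\Gamma:\Irr^Y(\Sy_q)\to\Irr^Y(K)$ satisfy (I) and (II), and put $\theta_i=\Gamma(\eta_i)$. Then $\theta_i$ has a constant value $s_i=\pm1$ on the $q$-cycles $c\in Y$, and all other irreducible characters of $K$ vanish on them. Since the sign in (II) is the same at $c$ and at $y$,
\begin{equation}\label{sign}
s_i\theta_i(y)=\eta_i(c)\eta_i(y)\qquad\text{for all }y\in Y.
\end{equation}

By \eqref{MN}, a character $\chi^\lambda$ of $\Sy_{bq}$ vanishes on $X$ unless either $\kappa=\varnothing$, or $|\kappa|=q$ and $\chi^\kappa\in\Irr^Y(\Sy_q)$. For each such $\lambda$, define $\bnu$ as follows. Let $\nu_{\theta_i}$ be $\lambda^i$ if $s_i=1$, and the conjugate of $\lambda^i$ if $s_i=-1$. If $\kappa\neq\varnothing$, place one extra box in the component labelled $\Gamma(\chi^\kappa)$. Leave the other components empty.

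The map $\chi^\lambda\mapsto\psi^{\bnu}$ is injective. By (W2) and (W3), the label of a character in $\Irr^X(K\wr\Sy_b)$ has at most one box outside the components $\theta_i$, and such a box lies in a component from $\Irr^Y(K)$. So the image contains $\Irr^X(K\wr\Sy_b)$.

We have $(|K|/\theta_i(1))_p=(q!)_p$, and $(|K|/\Gamma(\chi^\kappa)(1))_p=h(\kappa)_p$ when $\kappa\neq\varnothing$. As $|K\wr\Sy_b|_p=((bq)!)_p$, comparing (W1) with \eqref{deg} gives (I).

For (II), put $s=\prod_is_i^{|\lambda^i|}$. Let $M_i$ be the number of ways to empty $\bla$ one corner box at a time, ending in component $i$, and let $M=\sum_iM_i$. These numbers do not change when components are conjugated. Suppose first that $x\in X$ lies in the base group. After permuting coordinates, $x=(c_1,\dots,c_{b-1},y)\in Y^b$, where the $c_j$ are $q$-cycles. Then \eqref{MN} and (W2) give
\[
\begin{array}{lll}
\chi^\lambda(x)=\delta(\lambda)\sum_iM_i\,\eta_i(c)\eta_i(y),\ &\psi^{\bnu}(x)=s\sum_iM_i\,s_i\theta_i(y)\ &\text{if }\kappa=\varnothing,\\[6pt]
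\chi^\lambda(x)=\delta(\lambda)M\chi^\kappa(y),&\psi^{\bnu}(x)=sM\,\Gamma(\chi^\kappa)(y)&\text{if }\kappa\neq\varnothing.
\end{array}
\]
In the last formula, a term of (W2) contributes only if the extra box is removed last.

Suppose next that $x\in X$ is a $bq$-cycle, with image $\sigma\in\Sy_b$. By \eqref{MN} and (W3), both characters vanish at $x$ unless $|\lambda^i|=b$ for some $i$. In that case $\kappa=\varnothing$ and, since $\sigma$ has sign $(-1)^{b-1}$,
\[
\chi^\lambda(x)=\delta(\lambda)\chi^{\lambda^i}(\sigma),\qquad
\psi^{\bnu}(x)=s_i\cdot s_i^{\,b-1}\chi^{\lambda^i}(\sigma)=s\,\chi^{\lambda^i}(\sigma).
\]
Using \eqref{sign}, we see that (II) holds on all of $X$, with the sign $s\,\delta(\lambda)$ if $\kappa=\varnothing$ and the sign $s\,\delta(\lambda)\varepsilon_{\chi^\kappa}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We show that $\Sy_n\sim_XH$ by induction on $n$. There is nothing to prove if $H=\Sy_n$, so let $H\neq\Sy_n$.

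Suppose that $H$ is intransitive. Take $m$ and $r$ from Proposition \ref{intransitive}, and let $X_1\subseteq\Sy_m$ and $X_2\subseteq\Sy_r$ be the projections of $X$. Each lies in a Sylow $p$-subgroup, and $H=\Sub_{\Sy_m}[X_1]\times\Sub_{\Sy_r}[X_2]$ by Lemma \ref{sub}(e). Since $X\subseteq X_1\times X_2$, Lemma \ref{product} and induction give $\Sy_n\sim_X\Sy_m\times\Sy_r\sim_XH$.

Suppose that $H$ is transitive. If $X$ consists of $n$-cycles, then $n$ is a power of $p$, and Lemmas \ref{cycle} and \ref{sub}(d) apply. Otherwise, Proposition \ref{transitive} gives $X\subseteq Y^{[b]}$ and $H=K\wr\Sy_b$, where $K=\Sub_{\Sy_q}[Y]$ has $p'$-index in $\Sy_q$. By induction $\Sy_q\sim_YK$, and Lemma \ref{wreath} gives $\Sy_n\sim_XH$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Theorem \ref{thmB} is Theorem \ref{thmC} for $p=2$ and $X=\{x\}$. In Theorem \ref{thmA} we may assume that $\mathcal P\neq\varnothing$. Then $\Sub_{\Sy_n}[\mathcal P]=\N_{\Sy_n}(P)$ by Lemma \ref{sub}(d), so Theorem \ref{thmC} provides a bijection satisfying (I) and (II). By (II), $\chi$ and $\Gamma(\chi)$ vanish at the same elements of $\mathcal P$, which gives (III).
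\end{proof}

\end{document}
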